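\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Oh}{\mathrm{O}}
\newcommand{\oh}{\mathrm{o}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\conv}{conv}

\title[Sylvester's problem for the normal distribution]{Sylvester's Problem for the
Normal Distribution: Asymptotics for Many Points in Convex Position}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  B\'ar\'any [\emph{Ann.\ Probab.}~27 (1999)] found the exponential order of the
  probability that $n$ uniform points from a planar convex body are in convex
  position. We solve this problem for normally distributed points, and obtain an
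  asymptotic equivalent with an explicit constant. The proof covers a class of
  rotation invariant densities, and also yields the limit shape and the fluctuations
  of the polygon.
\end{abstract}

\keywords{Sylvester's problem, convex position, Gaussian polygon, affine perimeter,
saddle point method}

\subjclass[2020]{Primary: 60D05; Secondary: 52A22, 60F10}

\maketitle

\section{Introduction and main result}

Sylvester's problem asks for the probability~$p_n$ that $n$ independent, identically
distributed points in the plane are the vertices of a convex $n$-gon. For the uniform
distribution on a convex body~$K$ of unit area, B\'ar\'any~\cite{Ba99} proved that
\begin{equation}\label{eq:barany}
  n^2 p_n^{1/n}\to \tfrac14\e^2 A(K)^3,\qquad n\to\infty,
\end{equation}
where $A(K)$ is the largest affine perimeter of a convex subset of~$K$. There are exact
formulas for parallelograms and triangles~\cite{Va95,Va96}, and a recursion for the
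disk~\cite{Ma17}. Morin~\cite{Mo24} refined~\eqref{eq:barany} to an asymptotic equivalent
for polygons, and Hilhorst, Calka, and Schehr~\cite{HiCaSc08} derived a correction term
for the disk by arguments from statistical physics. Bates and Sen~\cite{BaSe26} study
convex chains for non-uniform densities on a triangle.

Much less is known for the normal distribution. Maehara and Blatter found
$p_4=\frac6\pi\arcsin\frac13$, and this has been extended to $d+2$ points
in~$\mathbb R^d$; see~\cite{FrNePe24,GuKa25} and the references there.
Izzo~\cite{Iz15} asked for the behavior of~$p_n$ for large~$n$, and described the
obstacles to transferring B\'ar\'any's method. To our knowledge, even the analogue
of~\eqref{eq:barany} has remained open. We show that, for every non-degenerate normal
distribution in the plane,
\begin{equation}\label{eq:gauss}
  p_n\sim\frac{\sqrt3}{2\cosh\big(\pi\sqrt{2\sqrt6-3}\,\big)
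  -2\cos\big(\pi\sqrt{2\sqrt6+3}\,\big)}\,\Big(\frac{2\pi^2\e}{n^2}\Big)^n .
\end{equation}
The constant in front is $0.0223\ldots$

The proof is a saddle point analysis of the integral that defines~$p_n$. There are two
difficulties. First, the dimension of the integral grows with~$n$, and the single edges
have non-Gaussian fluctuations. We tilt the edge lengths at rates that depend on the edge
directions, in such a way that the linear part of the exponent cancels exactly. Second,
one has to show that no other shape competes with a circle. This variational problem is
not concave. We solve it by comparing the density with a Cauchy density, which has the
larger symmetry group $SO(3)$.

The argument works for the following densities. We identify the plane with~$\mathbb C$,
and consider a continuous probability density of the form $f(|x|)$. We assume that there
is an $r_0>0$ such that
\begin{equation}\label{eq:H1}
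  \sup_{|r-r_0|\geq\eps}\big(1+2r^2/r_0^2\big)^{3/2}f(r)<3^{3/2}f(r_0)
  \qquad\text{for all }\eps>0,
\end{equation}
that $f$ is twice continuously differentiable near~$r_0$, and that
\begin{equation}\label{eq:H2}
  \mu:=2-r_0^2\,(\log f)''(r_0)>\tfrac43.
\end{equation}
Condition~\eqref{eq:H1} already implies $r_0(\log f)'(r_0)=-2$ and $\mu\geq\frac43$.

\begin{theorem}\label{thm:main}
  Under these assumptions,
  \begin{equation}\label{eq:main}
    p_n\sim C_\mu\Big(\frac{2\pi^3\e^2\,r_0^2f(r_0)}{n^2}\Big)^n
  \end{equation}
  as $n\to\infty$, where
  \begin{equation}\label{eq:const}
    C_\mu=\frac{\sqrt3}{2\cos\big(\pi\sqrt{3-\sqrt{6\mu}}\,\big)
    -2\cos\big(\pi\sqrt{3+\sqrt{6\mu}}\,\big)}.
  \end{equation}
\end{theorem}

For $\mu>\frac32$, the first cosine has an imaginary argument. Table~\ref{ta:ex} lists
the standard examples. In each of them, the function in~\eqref{eq:H1} increases up
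to~$r_0$ and then decreases, as one sees from its logarithmic derivative with respect
to~$r^2$. The first row and affine invariance give~\eqref{eq:gauss}.

\begin{table}[h]
  \renewcommand{\arraystretch}{1.3}
  \begin{tabular}{l|l|l|l|l}
    \emph{Distribution} & $f(r)\propto$ & $r_0^2$ & $\pi r_0^2f(r_0)$ & $\mu$\\ \hline\hline
    Normal & $\e^{-r^2/2}$ & $2$ & $1/\e$ & $4$\\ \hline
    Beta, $\beta>0$ & $(1-r^2)_+^\beta$ & $1/(\beta+1)$ & $(1+1/\beta)^{-\beta}$ & $4+4/\beta$\\ \hline
    Beta prime, $\beta>\frac32$ & $(1+r^2)^{-\beta}$ & $1/(\beta-1)$ & $(1-1/\beta)^{\beta}$ & $4-4/\beta$
  \end{tabular}
  \caption{}\label{ta:ex}
\end{table}

The proof also describes the polygon. For standard normal points, it is close to a regular
$n$-gon inscribed in the circle of radius~$\sqrt2$ about the origin.

\begin{theorem}\label{thm:shape}
  Under the same assumptions, condition the points to be in convex position, and label
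  them $X_1,\dots,X_n$ counterclockwise, starting from a uniformly chosen one. For every
  $\eps>0$ there is a $c>0$ such that
  \[
    \prob\Big[\min_{\vartheta\in\mathbb R}\,\max_j
    \big|X_j-r_0\e^{\im(\vartheta+2\pi j/n)}\big|>\eps\Big]=\Oh(\e^{-cn}).
  \]
  The variables $n^{-1/2}\sum_j(|X_j|/r_0-1)\,\e^{-2\pi\im qj/n}$, $q=0,1,2,\dots$,
  converge jointly in law to independent centered Gaussian variables with mean square
  modulus $3/(2q^4-6q^2+3\mu)$. The limit is real for $q=0$, and circularly symmetric
  for $q\geq1$.
\end{theorem}

\section{Analysis of the convex position integral}\label{se:central}

Put $F(x)=f(r_0|x|)/f(r_0)$. After scaling, $p_n=(r_0^2f(r_0))^nP_n$, where $P_n$ is the
integral of $\prod F(x_j)$ over all $n$-tuples in convex position. We have to show that
\[
  P_n\sim C_\mu\Theta_n,\qquad \Theta_n=(2\pi^3\e^2/n^2)^n.
\]
Our assumptions give
\begin{equation}\label{eq:Fstar}
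  F(x)\leq F_*(x):=\Big(\frac{3}{1+2|x|^2}\Big)^{3/2}
\end{equation}
and, for $w=\rho+\im\tau\to0$,
\begin{equation}\label{eq:V}
  -\log F(1+w)=2\rho+V(w),\qquad V(w)=\tau^2+\tfrac12(\mu-2)\rho^2+\oh(|w|^2).
\end{equation}
Throughout, $n$ is large, and $c$ and~$C$ are positive constants that do not depend
on~$n$.

As in~\cite{Va95,MaRe14}, we describe a polygon by its edges. Label the vertices
counterclockwise, which can be done in $n$ ways, and take indices modulo~$n$. Write
\[
  x_j-x_{j-1}=\im\ell_j\e^{\im\varphi_j},\qquad \ell_j>0,\qquad
  \varphi_1<\dots<\varphi_n<\varphi_{n+1}=\varphi_1+2\pi.
\]
Conversely, any such vectors with sum zero are the edges of a convex polygon. If $\bar x$
is the mean of the vertices, then Lebesgue measure becomes
\[
  \delta\Big(\sum\ell_j\e^{\im\varphi_j}\Big)\,\dd\bar x\,
  \prod\ell_j\,\dd\ell_j\,\dd\varphi_j .
\]
Here $\delta$ is the two-dimensional Dirac measure, understood through the coarea formula.
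Now put
\[
  \varphi_{j+1}-\varphi_j=\frac{2\pi}{n}E_j,\qquad
  \varphi_j=\vartheta+t_j+A_j,\qquad t_j=\frac{2\pi j}{n},\qquad \sum A_j=0.
\]
The vector~$A$ is a function of~$E$. By rotation invariance, we can integrate
out~$\vartheta$ and set $\vartheta=0$. The directions have total measure
$(2\pi)^n/(n-1)!$, and therefore
\begin{equation}\label{eq:int}
  P_n=(2\pi)^n\,\ex\int\prod F(x_j)\;\delta\Big(\sum\ell_j\e^{\im(t_j+A_j)}\Big)\,
  \dd\bar x\,\prod\ell_j\,\dd\ell_j,
\end{equation}
where $E$ is uniformly distributed on the simplex $\{E_j>0,\ \sum E_j=n\}$.

We measure the vertices against a regular $n$-gon,
\[
  x_j=\e^{\im(t_j+\pi/n)}(1+w_j),\qquad w_j=\rho_j+\im\tau_j,
\]
and define the central part of~\eqref{eq:int} by
\[
  \cG_\eps=\{\max|A_j|\leq\eps,\ \max|w_j|\leq\eps\}.
\]
The number $\eps\leq\pi/12$ is small and fixed. With $s=\sin(\pi/n)$, substitute
\[
  G_j=\frac{\ell_j\cos A_j}{s},\qquad g_j=G_j-2,\qquad u_j=E_j-1.
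\]
The definition of the edges now reads
\begin{equation}\label{eq:edge}
  \e^{\im\pi/n}w_j-\e^{-\im\pi/n}w_{j-1}=\im sD_j,\qquad D_j=g_j+\im G_j\tan A_j.
\end{equation}
Summing over~$j$ gives $2\sum\rho_j=\sum G_j-2n$. By~\eqref{eq:V}, we obtain the exact
identity
\begin{equation}\label{eq:tilt}
  \prod F(x_j)\,\ell_j\,\dd\ell_j=(\e s)^{2n}\,W\prod G_j\e^{-G_j}\dd G_j,
  \qquad W=\prod\frac{\e^{-V(w_j)}}{\cos^2A_j}.
\end{equation}
We thus regard the~$G_j$ as independent gamma variables of shape~$2$, independent of~$E$.
No linear term is left in~$\log W$.

Next we pass to the Fourier coefficients
\[
  \hat v(q)=n^{-1/2}\sum_j v_j\e^{-\im qt_j},\qquad -n/2<q\leq n/2,
\]
for which $\sum|v_j|^2=\sum|\hat v(q)|^2$. Write
\[
  D_j=g_j+2\im A_j+\im d_j,\qquad d_j=b_j+2(\tan A_j-A_j),\qquad b_j=g_j\tan A_j.
\]
The definition of~$A$ and equation~\eqref{eq:edge} become
\begin{equation}\label{eq:fourier}
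  \hat u(q)=\alpha_n(q)\hat A(q),\qquad
  \hat g(q)+2\im\hat A(q)+\im\hat d(q)=\beta_n(q)\hat w(q),
\end{equation}
where
\[
  \alpha_n(q)=\frac{n}{2\pi}\big(\e^{2\pi\im q/n}-1\big),\qquad
  \beta_n(q)=2\e^{-\im\pi q/n}\,\frac{\sin(\pi(q+1)/n)}{\sin(\pi/n)}.
\]
Uniformly in~$q$, we have $|\alpha_n(q)|\asymp|q|$ and $|\beta_n(q)|\asymp|q+1|$. For
fixed~$q$, we have $\alpha_n(q)=\im q+\Oh(1/n)$ and $\beta_n(q)=2(q+1)+\Oh(1/n)$.
The frequency $q=-1$ is special. The polygon closes if and only if
\[
  \Lambda:=\hat D(-1)=n^{-1/2}\sum G_jv_j=0,\qquad v_j=\e^{\im t_j}(1+\im\tan A_j),
\]
and the coefficient $\zeta=\hat w(-1)$ is free. Indeed,
$\sum\ell_j\e^{\im\varphi_j}=s\sqrt n\,\Lambda$ and $\bar x=\e^{\im\pi/n}\zeta/\sqrt n$.

Let $\nu_n$ be the law of $(E,G)$, restricted to $\max|A_j|\leq\eps$ and multiplied by
$\delta(\Lambda)$. By~\eqref{eq:tilt}, the contribution of~$\cG_\eps$
to~\eqref{eq:int} is
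\begin{equation}\label{eq:central}
  \frac{(2\pi)^n(\e s)^{2n}}{n^2s^2}\,J_n\sim\frac{\Theta_n}{\pi^2}\,J_n,\qquad
  J_n=\int_{\cG_\eps}W\,\dd\nu_n\,\dd\zeta.
\end{equation}

\begin{lemma}\label{le:mgf}
  There is an absolute constant~$K_0$ with the following property. Let $\gamma\leq\frac14$,
  and let $\lambda\in\mathbb R^n$ satisfy $\max|\lambda_j|\leq\gamma$. Then
  $\ex\,\e^{\lambda\cdot u}\leq\e^{(1+\gamma)|\lambda|^2/2}$, and, on the event
  $\max|A_j|\leq\eps$,
  \[
    \ex\big[\delta(\Lambda)\,\e^{\lambda\cdot g}\,\big|\,E\big]
    \leq K_0\,\e^{(1+\gamma)|\lambda|^2}.
  \]
\end{lemma}

\begin{proof}
  We have $\e^{-x}/(1-x)\leq\e^{(1+\gamma)x^2/2}$ for $|x|\leq\gamma$. A vector of
  independent standard exponential variables has the form $\bar E\,E$, where its
  average~$\bar E$ is independent of~$E$ and has mean one. Jensen's inequality gives
  $\ex\,\e^{\lambda\cdot E}\leq\prod(1-\lambda_j)^{-1}$, and the first claim follows.

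  The second expectation is $\prod\e^{-2\lambda_j}(1-\lambda_j)^{-2}$ times the density
  at~$0$ of~$\Lambda$, when the~$G_j$ have rates $1-\lambda_j$. For each
  $y\in\mathbb R^2$, at least $n/4$ of the~$v_j$ satisfy $|y\cdot v_j|\geq|y|/2$. Hence
  the characteristic function of~$\Lambda$ has modulus
  \begin{equation}\label{eq:chf}
    \prod_j\Big(1+\frac{(y\cdot v_j)^2}{n(1-\lambda_j)^2}\Big)^{-1}
    \leq\Big(1+\frac{c|y|^2}{n}\Big)^{-n/4}\leq\Big(1+\frac{c|y|^2}{8}\Big)^{-2}.
  \end{equation}
  Fourier inversion bounds the density.
\end{proof}

In particular, the measures~$\nu_n$ have bounded total mass. Each~$A_j$ is a linear form
in~$u$ with coefficients of modulus at most $2\pi/n$, and $A_j$ is bounded. Thus
Chernoff's bound yields
\begin{equation}\label{eq:Atail}
  \prob[\max|A_j|>x]\leq2n\,\e^{-cnx^2},\qquad x>0,
\end{equation}
with an absolute constant~$c$.

We now describe the limit of~$J_n$. For $q\geq1$, let $\hat u(q)$ and $\hat g(q)$ be
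circular complex normal variables with $\ex|\hat u(q)|^2=1$ and $\ex|\hat g(q)|^2=2$. Let
$\hat g(0)$ be real normal with variance~$2$, and let all of these be centered and
independent. Negative frequencies are obtained by conjugation, and $\hat A(0)=0$. Denote by
$\nu_\infty$ their law, multiplied by $\delta(\hat g(1)-2\hat u(1))$. Given~$\zeta$,
define $\hat A$ and~$\hat w$ by the limit of~\eqref{eq:fourier}, with $\hat d=0$.

Fix $q\geq1$, and abbreviate $\rho=\hat\rho(q)$ and $\sigma=\im\hat\tau(q)$. Then
$\hat w(q)=\rho+\sigma$ and $\overline{\hat w(-q)}=\rho-\sigma$, and the limiting equations
at the frequencies $\pm q$ are equivalent to
\begin{equation}\label{eq:lin}
  \hat g(q)=2(\rho+q\sigma),\qquad \im\hat A(q)=\sigma+q\rho,\qquad
  \hat u(q)=q(\sigma+q\rho).
\end{equation}
The Gaussian density of $(\hat u(q),\hat g(q))$ is $\e^{-B_q}/(2\pi^2)$, and the
frequencies $\pm q$ contribute~$Q_q$ to the quadratic part of $\log W$, where
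\begin{equation}\label{eq:BQ}
  B_q=|\hat u(q)|^2+\tfrac12|\hat g(q)|^2,\qquad
  Q_q=2|\hat A(q)|^2-2|\sigma|^2-(\mu-2)|\rho|^2.
\end{equation}
Inserting~\eqref{eq:lin}, we find
\begin{equation}\label{eq:energy}
  B_q-Q_q=3q^2\big|\sigma+\tfrac13q\rho\big|^2+\tfrac23\Pi(q)|\rho|^2,\qquad
  \Pi(q)=q^4-3q^2+\tfrac32\mu.
\end{equation}
By~\eqref{eq:H2}, this form is positive definite for every integer $q\geq1$. For $q=0$, we
put
\[
  B_0=\tfrac14\hat g(0)^2=\hat\rho(0)^2,\qquad
  Q_0=-\hat\tau(0)^2-\tfrac12(\mu-2)\hat\rho(0)^2.
\]
In the limit, $\hat\tau(0)=0$. Note also that $|Q_q|\leq CB_q/q^2$ for $q\geq2$, so that
$\sum Q_q$ converges.

\begin{lemma}\label{le:law}
  Let $c>0$. Under the finite measures $\nu_n\otimes\e^{-c|\zeta|^2}\dd\zeta$, the
  complement of~$\cG_\eps$ has mass~$\oh(1)$. Moreover, $\log W$, $\zeta$, and any finite
  number of the $\hat\rho(q)$ converge jointly in law to $\sum_{q\geq0}Q_q$, $\zeta$, and
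  the $\hat\rho(q)$ under $\nu_\infty\otimes\e^{-c|\zeta|^2}\dd\zeta$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{le:mgf}, the second moments of $\hat u(q)$ and $\hat g(q)$ under~$\nu_n$
  are bounded, uniformly in~$q$. Applying the lemma to~$\hat b(q)$ for fixed~$E$, and
  using~\eqref{eq:Atail}, we get
  \begin{equation}\label{eq:dsmall}
    \sup_q\int|\hat d(q)|^2\dd\nu_n\leq C\,\ex\big[\max A_j^2+n\max A_j^6\big]\to0.
  \end{equation}
  Hence~\eqref{eq:fourier} shows that $\hat A(q)$, and $\hat w(q)$ for $q\neq-1$, have
  second moments $\Oh(1/(1+q^2))$. Since $\max|w_j|\leq n^{-1/2}\sum|\hat w(q)|$, and
  similarly for~$A$, both maxima tend to zero in measure. This proves the first claim.
  By~\eqref{eq:V}, it also follows that
  \[
    \log W=\sum_j\big(A_j^2-\tau_j^2-\tfrac12(\mu-2)\rho_j^2\big)+\oh(1)
  \]
  in measure. The frequencies $|q|>m$ contribute $\Oh(1/m)$ to the sum in mean. In view
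  of~\eqref{eq:fourier} and~\eqref{eq:dsmall}, it remains to show, for each fixed $m\geq1$,
  that $Y=(\hat g(q))_{0\leq q\leq m}$ and $(\hat u(q))_{1\leq q\leq m}$ converge jointly
  in law.

  Under~$\prob$, the second vector converges by the central limit theorem and the
  representation of~$E$ in the proof of Lemma~\ref{le:mgf}. By~\eqref{eq:Atail}, we may
  fix~$E$ with $\max|A_j|\leq n^{-2/5}$. Then
  \[
    \Lambda=\hat g(-1)+\im\hat b(-1)+2\im\hat A(-1)+\oh(1),
  \]
  and $\hat b(-1)$ has conditional variance $\oh(1)$. Fourier inversion gives
  \[
    \ex\big[\delta(\Lambda)\e^{\im h\cdot Y}\,\big|\,E\big]
    =\frac1{4\pi^2}\int_{\mathbb R^2}
    \ex\big[\e^{\im h\cdot Y+\im y\cdot\Lambda}\,\big|\,E\big]\,\dd y .
  \]
  By the central limit theorem, the integrand differs by~$\oh(1)$, uniformly in such~$E$,
  from its Gaussian counterpart, in which $\Lambda$ is replaced by
  $\hat g(-1)+2\im\hat A(-1)$. For $|y|\geq C|h|$, it obeys the bound~\eqref{eq:chf}, with
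  a smaller~$c$. We apply dominated convergence and then average over~$E$. As the
  conjugate of $\hat g(-1)+2\im\hat A(-1)$ is $\hat g(1)-2\hat u(1)+\oh(1)$ in
  probability, the characteristic functions converge to that of~$\nu_\infty$.
\end{proof}

The limiting integral
\[
  J=\int\exp\Big(\sum_{q\geq0}Q_q\Big)\,\dd\nu_\infty\,\dd\zeta
\]
factors over the frequencies. The bound $|Q_q|\leq CB_q/q^2$ justifies the passage to the
infinite product. The frequency $q=0$ yields the factor $(2/\mu)^{1/2}$. For $q\geq1$,
formula~\eqref{eq:energy} gives
\[
  \int_{\mathbb C^2}\e^{Q_q-B_q}\,\dd\rho\,\dd\sigma=\frac{\pi^2}{2q^2\Pi(q)}.
\]
For $q\geq2$, the map $(\rho,\sigma)\mapsto(\hat u(q),\hat g(q))$ has real Jacobian
$4q^2(q^2-1)^2$, and the resulting factor is $(q^2-1)^2/\Pi(q)$. For $q=1$, the Dirac
measure removes~$\hat g(1)$. The remaining variables
$(\hat u(1),\bar\zeta)=(\rho+\sigma,\rho-\sigma)$ have Jacobian~$4$, and the factor is
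$1/\Pi(1)$. Since $\prod_{q\geq2}(1-q^{-2})=\frac12$, we arrive at
\[
  J=\frac14\sqrt{\frac2\mu}\,\prod_{q\geq1}\frac{q^4}{\Pi(q)}.
\]
Write $\Pi(q)=(q^2-\lambda_+^2)(q^2-\lambda_-^2)$, with $\lambda_+\lambda_-=\sqrt{3\mu/2}$.
Then $(\lambda_+\pm\lambda_-)^2=3\pm\sqrt{6\mu}$, and Euler's product for the sine gives
\begin{equation}\label{eq:J}
  \frac{J}{\pi^2}=\frac{\sqrt3}{4\sin(\pi\lambda_+)\sin(\pi\lambda_-)}=C_\mu.
\end{equation}
Together with~\eqref{eq:central}, this explains formula~\eqref{eq:main}. Two estimates are
still needed. We have to pass from convergence in law to $J_n\to J$, and we have to bound
the part of~\eqref{eq:int} outside~$\cG_\eps$.

\section{Tail estimates}

We begin with the large values of~$W$ inside~$\cG_\eps$. The variables $u_j$ and~$g_j$ only
have exponential tails, so a quadratic form in them need not have exponential moments. The
next lemma, a truncated version of the usual Gaussian linearization, deals with this.

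\begin{lemma}\label{le:quad}
  Let $\nu$ be a measure on $\mathbb R^N$ such that
  $\int\e^{\lambda\cdot\xi}\,\dd\nu(\xi)\leq K_0\e^{(1+\gamma)|\lambda|^2/2}$ whenever
  $\max|\lambda_j|\leq\gamma$. Let $T$ be a positive semidefinite matrix with
  $(1+\gamma)\|T\|\leq\theta<1$ and $T_{jj}\leq L/N$ for all~$j$. If $N\geq N_0(\gamma,L)$,
  then
  \[
    \int_{\xi\cdot T\xi\leq\gamma^2N/(4L)}\e^{\xi\cdot T\xi/2}\,\dd\nu(\xi)
    \leq2K_0\exp\Big(\frac{(1+\gamma)L}{2(1-\theta)}\Big).
  \]
\end{lemma}

\begin{proof}
  Let $\lambda$ be a centered normal vector with covariance~$T$, so that
  $\ex\,\e^{\lambda\cdot\xi}=\e^{\xi\cdot T\xi/2}$. Tilting by $\e^{\lambda\cdot\xi}$
  shifts the mean of~$\lambda$ to~$T\xi$. On the domain of integration, we have
  $|(T\xi)_j|\leq(T_{jj}\,\xi\cdot T\xi)^{1/2}\leq\gamma/2$. Moreover,
  \[
    \prob[\max|\lambda_j|>\gamma/2]\leq2N\e^{-\gamma^2N/(8L)}\leq\tfrac12 .
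  \]
  Therefore $\e^{\xi\cdot T\xi/2}\leq2\,\ex[\e^{\lambda\cdot\xi};\max|\lambda_j|\leq\gamma]$
  on that domain. Integration with respect to~$\nu$ gives the bound
  $2K_0\det(I-(1+\gamma)T)^{-1/2}$, and it remains to use $\operatorname{tr}T\leq L$.
\end{proof}

\begin{lemma}\label{le:ui}
  If $\eps$ is small enough, then there are $c>0$ and $p>1$ such that the functions
  $\mathbf 1_{\cG_\eps}W\e^{c|\zeta|^2}$ are bounded in
  $L^p(\nu_n\otimes\e^{-c|\zeta|^2}\dd\zeta)$.
\end{lemma}

\begin{proof}
  The constants in this proof do not depend on~$\eps$. Put $\xi=(u,g/\sqrt2)$ and
  \[
    \chi=\sum_q\frac{|\hat b(q)|^2}{1+q^2}.
  \]
  We claim that there are $\theta<1$ and weights
  $0\leq\theta_q=\theta_{-q}\leq\min(\theta,C/(1+q^2))$ such that, on~$\cG_\eps$,
  \begin{equation}\label{eq:dom}
    \log W\leq\tfrac12\,\xi\cdot T\xi+C\chi-c|\zeta|^2,\qquad
    \xi\cdot T\xi=\sum_q\theta_q\big(|\hat u(q)|^2+\tfrac12|\hat g(q)|^2\big).
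  \end{equation}
  By~\eqref{eq:V}, we have
  \[
    \log W\leq\sum_j\big(A_j^2-\tau_j^2-\tfrac12(\mu-2)\rho_j^2\big)
    +\eta\sum_j\big(A_j^2+|w_j|^2\big),
  \]
  where $\eta\to0$ as $\eps\to0$. We decompose the right-hand side into frequencies.
  By~\eqref{eq:fourier}, those with $|q|>m\geq2$ contribute at most
  \[
    C\sum_{|q|>m}q^{-2}\big(|\hat u(q)|^2+|\hat g(q)|^2+|\hat d(q)|^2\big),
  \]
  where $C$ does not depend on~$m$. Fix $m$ so large that $C/m^2\leq\frac18$.

  Now let $1\leq q\leq m$, and define $\rho,\sigma$ as in Section~\ref{se:central}.
  By~\eqref{eq:fourier}, the equations~\eqref{eq:lin} hold for finite~$n$ with errors
  $\Oh(|\hat d(q)|+(|\rho|+|\sigma|)/n)$. The forms~\eqref{eq:energy} are positive
  definite, and so is $B_0-Q_0=\hat\tau(0)^2+\frac12\mu\hat\rho(0)^2$. These finitely many
  forms stay positive definite when $B_q$ is multiplied by a suitable
  $\theta_0\in(\frac12,1)$. For small~$\eps$ and large~$n$, the Cauchy--Schwarz inequality
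  then shows that the frequencies $|q|\leq m$ contribute at most
  \[
    \sum_{|q|\leq m}\Big(\tfrac12\theta_0\big(|\hat u(q)|^2+\tfrac12|\hat g(q)|^2\big)
    -c|\hat w(q)|^2+C|\hat d(q)|^2\Big).
  \]
  Finally,
  \[
    \sum_q\frac{|\hat d(q)|^2}{1+q^2}\leq2\chi+C\eps^4\sum_jA_j^2
    \leq2\chi+C\eps^4\sum_q\frac{|\hat u(q)|^2}{1+q^2}.
  \]
  For small~$\eps$, the last term is absorbed by a slight increase of the weights. This
  proves~\eqref{eq:dom}.

  Both quadratic forms in~\eqref{eq:dom} are at most $C\eps^2n$ on~$\cG_\eps$. Indeed,
  \eqref{eq:fourier} and $g=\Re D$ give $\xi\cdot T\xi\leq C\sum(A_j^2+|w_j|^2)$.
  Furthermore, $\sum|g_j|\leq4n+2\sum\rho_j\leq6n$, and so
  $|\hat b(q)|\leq C\eps\sqrt n$ for all~$q$.

  Choose $p>1$ and $\gamma\in(0,\frac14]$ with $p^2(1+\gamma)\theta<1$, and let $p'$ be
  the conjugate exponent of~$p$. By~\eqref{eq:dom} and H\"older's inequality, it suffices
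  to bound the $\nu_n$-integrals of
  \[
    \exp\big(\tfrac12p^2\,\xi\cdot T\xi\big)\qquad\text{and}\qquad\exp(pp'C\chi)
  \]
  over the set where both forms are at most $C\eps^2n$. The matrix~$T$ consists of two
  circulant blocks, with diagonal entries $n^{-1}\sum\theta_q\leq C/n$. Lemmas~\ref{le:mgf}
  and~\ref{le:quad} thus bound the first integral if $\eps$ is small. For fixed~$E$, the
  form~$\chi$ is positive semidefinite in~$g$, with norm at most $C\eps^2$ and diagonal
  entries at most $C\eps^2/n$. The same two lemmas, applied conditionally on~$E$, bound
  the second integral.
\end{proof}

We turn to the polygons outside~$\cG_\eps$. For a convex body~$K$ with piecewise smooth
boundary and curvature~$\kappa$, define the weighted affine perimeter
\[
  \Omega_F(K)=\int_{\partial K}(\kappa F)^{1/3}\,\dd l,
\]
where $\dd l$ is arc length. Write $\mathbb D_r$ for the closed disk of radius~$r$ about
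the origin, and $|K|$ for the area of~$K$. We call~$K$ \emph{$\alpha$-round} if
$\mathbb D_{1-\alpha}\subseteq K\subseteq\mathbb D_{1+\alpha}$.

The next proof uses a fact due to Gao, Hug, and Schneider~\cite[p.~171]{GaHuSc03}; see
also~\cite[Theorem~2.1]{BeWe24}. For every pointed closed convex cone in~$\mathbb R^3$
with interior points, there is a unit vector~$v$ such that the plane $\{y:y\cdot v=1\}$
meets the cone in a convex body with centroid~$v$. The idea of applying Euclidean affine
inequalities in this section of the cone is taken from these two papers.

\begin{lemma}\label{le:iso}
  We have $\Omega_{F_*}(K)\leq2\pi$. For every $\alpha\in(0,1)$ there is an $\eta>0$ such
  that $\Omega_F(K)>2\pi-2\eta$ implies that $K$ is $\alpha$-round.
\end{lemma}

\begin{proof}
  By scaling, $\Omega_{F_*}(K)=3^{1/2}2^{-1/3}I(\sqrt2K)$, where
  \[
    I(L)=\int_{\partial L}\frac{\kappa^{1/3}}{(1+|y|^2)^{1/2}}\,\dd l
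    =\int\frac{|\det(\Gamma,\Gamma',\Gamma'')|^{1/3}}{|\Gamma|}\,\dd t,\qquad
    \Gamma(t)=(y(t),1)\in\mathbb R^3,
  \]
  and $y(t)$ parametrizes~$\partial L$. The last integral does not change when $\Gamma$
  is rotated or multiplied by a positive piecewise smooth function. Hence it depends only
  on the cone over~$L$, up to rotation. By the fact just quoted, we may assume that $L$
  has its centroid at the origin.

  Put $a=|L|/\pi$, and let $h$ be the support function of~$L$, evaluated at the outer
  normal. The Blaschke--Santal\'o inequality~\cite{Sc14} for the polar body~$L^\circ$ gives
  \[
    \int_{\partial L}\kappa h^{-2}\,\dd l\leq2|L^\circ|\leq2\pi/a.
  \]
  If $\psi$ is the polar angle of~$y$, then $h\,\dd l=|y|^2\dd\psi$, and the mean
  of~$|y|^2$ over~$\psi$ is~$a$. The function $x\mapsto x(1+x)^{-3/4}$ is concave on
  $[0,\infty)$, so that
  \[
    \int_{\partial L}h\,(1+|y|^2)^{-3/4}\,\dd l\leq2\pi a(1+a)^{-3/4}.
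  \]
  H\"older's inequality with weights $\frac13$ and~$\frac23$ combines these bounds into
  \[
    I(L)\leq2\pi\big(a(1+a)^{-3/2}\big)^{1/3}\leq2\pi\cdot2^{1/3}3^{-1/2},
  \]
  the maximum being attained at $a=2$. This proves the first claim.

  For the second claim, let $N=\{x:||x|-1|\leq\varrho\}$ be a thin annulus.
  By~\eqref{eq:H1}, there is a $c_\varrho>0$ such that
  $F^{1/3}\leq(1-c_\varrho)F_*^{1/3}$ outside~$N$. Suppose that
  $\Omega_F(K)>2\pi-2\eta$, where $2\eta(1+1/c_\varrho)\leq\varrho$. By the first claim,
  $\partial K\setminus N$ contributes less than $2\eta/c_\varrho$ to $\Omega_{F_*}(K)$.
  Therefore, using H\"older's inequality and $\int\kappa\,\dd l\leq2\pi$,
  \[
    2\pi-\varrho\leq\int_{\partial K\cap N}(\kappa F)^{1/3}\,\dd l
    \leq\big(2\pi\max_NF\big)^{1/3}\operatorname{length}(\partial K\cap N)^{2/3}.
  \]
  As $\varrho\to0$, the length of $\partial K\cap N$ is thus at least $2\pi-\oh(1)$.
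  This set is part of the boundary of $K'=K\cap\mathbb D_{1+\varrho}$, whose perimeter is
  at most $2\pi(1+\varrho)$. The support function of~$K'$ is Lipschitz, is at most
  $1+\varrho$, and integrates to the perimeter. It follows that $K'$ contains
  $\mathbb D_{1-\oh(1)}$.

  If $K$ contained a point of modulus $1+\alpha$, then, by convexity, the interior of~$K$
  would contain the intersection of~$N$ with a sector whose opening depends only
  on~$\alpha$. The part of~$\partial K'$ in this sector has length bounded away from zero,
  and is disjoint from $\partial K\cap N$. For small~$\varrho$, this contradicts the two
  length estimates.
\end{proof}

To convert this into a probability estimate, we use B\'ar\'any's decomposition of a
polygon into chains~\cite{Ba99}, and two exact formulas. By~\cite{BaRoStZh00}, $m$ uniform
points in a triangle are in convex position together with two given vertices with
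probability $2^m/(m!\,(m+1)!)$. By~\cite{Va95}, $m$ uniform points in a square are in
convex position with probability $\binom{2m-2}{m-1}^2/m!^2\leq16^m/m!^2$.

\begin{lemma}\label{le:outer}
  For every $\eps\in(0,\pi/12]$ there is a $c>0$ such that the complement of~$\cG_\eps$
  contributes $\Oh(\e^{-cn}\Theta_n)$ to~\eqref{eq:int}.
\end{lemma}

\begin{proof}
  We first show that, for each small $\alpha>0$, the polygons that are not $\alpha$-round
  contribute $\Oh(\e^{-cn}\Theta_n)$. For a class~$\mathcal C$ of finite sets and $z\geq1$,
  put
  \[
    Z(\mathcal C)=\sum_{m\geq0}\frac{(4z^3)^m}{m!}
    \int\mathbf 1_{\mathcal C}(\{x_1,\dots,x_m\})\prod F(x_j)\,\dd x_j .
  \]
  If every member of~$\mathcal C$ is a disjoint union of members of
  $\mathcal C_1,\mathcal C_2,\dots$, then $Z(\mathcal C)\leq\prod Z(\mathcal C_i)$. We
  will use $\sum x^{3m}/m!^3\leq\e^{3x}$. It shows that the convex chains between two given
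  vertices of a triangle~$\Delta$ satisfy
  \begin{equation}\label{eq:chain}
    Z\leq\e^{3\omega(\Delta)z},\qquad \omega(\Delta)=2\big(|\Delta|\max_\Delta F\big)^{1/3}.
  \end{equation}
  In the same way, the subsets in convex position of a region~$S$ inside a square~$Q$
  satisfy $Z\leq\exp(12(|Q|\sup_SF)^{1/3}z)$. We apply this to the annuli
  $2^iR<|x|\leq2^{i+1}R$, $i\geq0$. By~\eqref{eq:Fstar}, the sets in convex position
  outside~$\mathbb D_R$ satisfy $Z\leq\exp(CR^{-1/3}z)$. Take~$\eta$ from
  Lemma~\ref{le:iso}, for $\alpha/2$, and fix $R\geq2$ such that $CR^{-1/3}\leq\eta$.

  Let $X\subset\mathbb D_R$ be a non-empty set in convex position, and let $k\geq4$. Denote
  by~$y_j$ the point of~$X$ that is extreme in the direction $\e^{2\pi\im j/k}$; it is
  unique outside a null set. Let $\Delta_j$ be the triangle bounded by the chord
  $[y_j,y_{j+1}]$ and the two corresponding support lines. It is a point if
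  $y_j=y_{j+1}$. The other points of~$X$ form convex chains in these triangles.

  If $c_j=|y_{j+1}-y_j|$, then $\Delta_j$ has diameter~$c_j$, height at most
  $R\tan(\pi/k)$ over the chord, and area at most $c_j^2/k$. Since $\sum c_j\leq2\pi R$,
  every set~$H$ of indices satisfies
  \begin{equation}\label{eq:holder}
    \sum_{j\in H}|\Delta_j|^{1/3}\leq(\#H/k)^{1/3}(2\pi R)^{2/3}.
  \end{equation}
  In each triangle, draw the parabolic arc from~$y_j$ to~$y_{j+1}$ that is tangent to the
  two support lines. Along this arc, $\int\kappa^{1/3}\dd l=2|\Delta_j|^{1/3}$. The arcs
  bound a convex set~$K$, within Hausdorff distance $R\tan(\pi/k)$ of $\conv X$. At most
  $2\pi R\sqrt k$ triangles have $c_j>k^{-1/2}$. On the others, the oscillation of
  $F^{1/3}$ is uniformly small. By~\eqref{eq:holder}, it follows that
  \[
    \sum_j\omega(\Delta_j)\leq\Omega_F(K)+\oh(1),\qquad k\to\infty,
  \]
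  uniformly in~$X$. We fix~$k$ so large that the error term is at most~$\eta$ and
  $R\tan(\pi/k)\leq\alpha/2$. If $\conv X$ is not $\alpha$-round, then
  $\sum\omega(\Delta_j)\leq2\pi-\eta$ by Lemma~\ref{le:iso}. Now use~\eqref{eq:chain}, and
  integrate over the at most~$k$ distinct points~$y_j$. The sets $X\subset\mathbb D_R$ in
  convex position whose hull is not $\alpha$-round thus satisfy
  $Z\leq Cz^{3k}\e^{3(2\pi-\eta)z}$.

  Next, let~$X$ be any set in convex position such that $\conv(X\cap\mathbb D_R)$ is
  $\alpha$-round. Every unit vector is then within $3\sqrt\alpha$ of a point of~$X$. If
  $X$ had a point~$x$ with $|x|>2$, then the point near $x/|x|$ would be interior to
  $\conv X$, because $\alpha$ is small. Hence $X\subset\mathbb D_R$. Consequently, the
  class of all sets in convex position whose hull is not $\alpha$-round satisfies
  $Z\leq Cz^{3k}\e^{(6\pi-2\eta)z}$. We keep only the term $m=n$, and take $z=n/(2\pi)$.
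  The contribution of this class to~$P_n$ is at most
  \[
    Cn^{3k}\,n!\,(2\pi^3/n^3)^n\,\e^{3n-\eta n/\pi}=\Oh(\e^{-cn}\Theta_n).
  \]

  It remains to consider $\alpha$-round polygons. Both endpoints of the $j$th edge are
  within $3\sqrt\alpha$ of its outer normal~$\e^{\im\varphi_j}$. Therefore
  $|w_j|\leq3\sqrt\alpha+|A_j|+\pi/n$. If $\alpha$ is small compared with~$\eps^2$, then
  such a polygon lies outside~$\cG_\eps$ only if $\max|A_j|>\eps/2$.

  Consecutive normals are close to each other, so there are two indices $i,j$, chosen as
  functions of~$A$, with $|\sin(\varphi_i-\varphi_j)|\geq\frac12$. Integrating the Dirac
  measure in~\eqref{eq:int} over $\ell_i$ and~$\ell_j$ produces a bounded factor. The other
  lengths sum to at most $2\pi(1+\alpha)$, the mean~$\bar x$ lies in~$\mathbb D_2$, and
  $F\leq1+C\alpha$ at all vertices. By Dirichlet's integral and~\eqref{eq:Atail}, the
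  contribution is at most
  \[
    C(2\pi)^n(1+C\alpha)^n\,\frac{(2\pi(1+\alpha))^{2n-4}}{(2n-4)!}\,
    \prob[\max|A_j|>\eps/2]
    \leq Cn^5\,\e^{(C\alpha-c\eps^2)n}\,\Theta_n,
  \]
  with absolute constants. Taking $\alpha$ small enough completes the proof.
\end{proof}

We can now finish the proofs of both theorems. Fix $\eps$ and~$c$ as in Lemma~\ref{le:ui}.
That lemma supplies uniform integrability, and so Lemma~\ref{le:law} yields $J_n\to J$.
By~\eqref{eq:central}, \eqref{eq:J}, and Lemma~\ref{le:outer}, we get
$P_n\sim C_\mu\Theta_n$, which is Theorem~\ref{thm:main}.

The first claim of Theorem~\ref{thm:shape} follows from Lemma~\ref{le:outer}. For the
second, insert a bounded continuous function of finitely many $\hat\rho(q)$ into~$J_n$.
The same argument shows that their conditional law converges to their law under the
probability measure $J^{-1}\exp(\sum Q_q)\,\dd\nu_\infty\,\dd\zeta$. Under this measure
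the frequencies are independent. By~\eqref{eq:energy}, the density of~$\hat\rho(q)$ is
proportional to $\exp(-\frac23\Pi(q)|\rho|^2)$ for $q\geq1$, and to
$\exp(-\frac12\mu\rho^2)$ for $q=0$. Finally, $|x_j|-1=\rho_j+\Oh(|w_j|^2)$, and
$n^{-1/2}\sum|w_j|^2$ tends to zero in probability.

\section{Comments}

An infinite product over Fourier modes, similar to the one behind~\eqref{eq:J}, appears in
Hilhorst's study of Poisson--Voronoi cells with many sides~\cite{Hi05}. The use of edge
variables and their Fourier coefficients to obtain such a constant goes back to that work;
see also~\cite{HiCaSc08}. In the present problem, the passage to the Gaussian limit is
justified by Lemmas~\ref{le:ui} and~\ref{le:outer}. We have not determined the rate of
convergence in~\eqref{eq:main}, and the formula is not accurate for very small~$n$.

The two ends of the range of~$\mu$ are not covered by Theorem~\ref{thm:main}, and
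formula~\eqref{eq:const} degenerates at both. As $\beta\downarrow0$ in the beta family, the
exponential rate tends to B\'ar\'any's value $2\pi^2\e^2$ for the disk, but $\mu\to\infty$
and $C_\mu\to0$. This agrees with the additional factor $\exp(-cn^{1/5})$ predicted for the
disk in~\cite{HiCaSc08}. At $\mu=\frac43$ we have $\Pi(1)=0$, and $C_\mu$ has a pole. In
the beta prime family, this happens for the Cauchy distribution $\beta=\frac32$, where the
rotations in the proof of Lemma~\ref{le:iso} produce a two-parameter family of optimal
ellipses. For $1<\beta<\frac32$ the form~\eqref{eq:energy} is indefinite at $q=1$, which
suggests that the limit shape is no longer centered at the origin. We leave this range
open.

\end{document}
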